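# A subquadratic algorithm for Feynman's Path Integral for fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an exact Metropolis sweep of the fermion path integral, including its sign, needs far fewer than $N^2$ operations for $N$ particles with short-range repulsion. The mean effort per time slice in equilibrium is $N$ times a power of $\log N$ in one space dimension, $N^{9/8+o(1)}$ in two and $N^{3/2+o(1)}$ in three. This holds at every fixed density and temperature. The proof rests on a polynomial bound for the inverse of the sampled propagator matrices.

## I. Introduction

Feynman's thermodynamic path integral [1] can be sampled for fermions by collecting the permutations into one determinant per time step [2]. This cancels many negative terms analytically and underlies present methods such as permutation blocking [3]. Two obstacles remain, the sign problem and the cost of the determinants. This letter concerns the second.

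Borrmann and Hilf [4] lowered the effort per sweep from $N^4$ to $N^3$ by updating a matrix factorization, much as one does for Slater determinants [5]. For one dimension they proposed an $N^2$ method based on a truncated series, and they conjectured that $N^2$ suffices in general. Delayed updates [6] improve the prefactor of $N^3$. Look-ahead algorithms [7] reach the cost of one matrix product, which is now $N^{9/4+o(1)}$ [8]. To our knowledge this is the best proven bound for an exact sweep. For Slater determinants of insulators, iterative solvers were observed to need roughly $N^2$ operations [9]. Harmonic fermions can be treated analytically in quadratic time [10].

Here we obtain the following exponents of $N$, up to logarithms and arbitrarily small losses, for a gas with short-range forces in $d$ dimensions.

| | $d=1$ | $d=2$ | $d=3$ |
|---|---|---|---|
| Ref. [4], exact method | 3 | 3 | 3 |
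| Refs. [7,8] | 9/4 | 9/4 | 9/4 |
| This letter, ordinary matrix products | 1 | 3/2 | 2 |
| This letter, fast matrix products | 1 | 9/8 | 3/2 |

The linear algebra is nested dissection [11] with interior and exterior Schur complements [12], a technique also used to sample planar dimer and Ising models [13]. It requires a sparse matrix. The fermion matrix is dense and can be arbitrarily close to singular, so even its tiny entries cannot simply be dropped. Our main contribution is a proof that the sampled matrices are polynomially well conditioned, together with a way to use this without introducing any bias.

## II. Subquadratic Path Integral method

Consider $N\ge2$ polarized fermions of mass $m$ with potential energy $V$ at inverse temperature $\beta$, and use $M$ time slices. Lengths are measured in units of $(\hbar^2\beta/mM)^{1/2}$. The particles are confined to $\Lambda=[-L/2,L/2]^d$ with $L\ge1$, and $\rho=N/L^d$. Put $U=\beta V/M$, with $U=\infty$ if a particle lies outside $\Lambda$.

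Trotter's formula gives the partition function, up to a constant, as the integral of

$$W=\prod_{\alpha=1}^{M}\det A(X_\alpha,X_{\alpha+1})\,e^{-U(X_\alpha)},\qquad A(X,Y)_{kl}=g(x_k-y_l),\quad g(x)=e^{-|x|^2/2}. \tag{1}$$

Each slice $X_\alpha$ consists of $N$ points, called beads, and $X_{M+1}=X_1$. One samples the distribution $\mu\propto|W|$, whose mean we denote by $\mathbb E$. Observables are obtained as $\mathbb E[O\,\mathrm{sign}\,W]/\mathbb E[\mathrm{sign}\,W]$.

A *sweep* is the complete microscopic motion of [4]. Slice by slice, every bead is offered one move $x_k\to x_k+\Delta_k$. The $\Delta_k$ are independent samples of a symmetric distribution with $|\Delta_k|\le\Delta_0$. The move replaces row $k$ of $A^\pm=A(X_\alpha,X_{\alpha\pm1})$ by a new row $a^\pm$, and it changes $U$ by $\delta U$. With $\zeta$ uniform in $(0,1)$, it is accepted if

$$\zeta e^{\delta U}<|Q^+Q^-|,\qquad Q^\pm=a^\pm\cdot(A^\pm)^{-1}e_k . \tag{2}$$

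The $Q^\pm$ are the determinant ratios, so an accepted move multiplies $\mathrm{sign}\,W$ by $\mathrm{sign}(Q^+Q^-)$.

The one-dimensional method of [4] replaces $\det(e^{x_iy_j})$ by a product of Vandermonde determinants. This is not accurate at fixed density. For $x_j=y_j=3j$ the matrix $A$ is diagonally dominant, so $\ln\det(e^{x_iy_j})$ grows like $N^3$, whereas the logarithm of the replacement is $O(N^2\ln N)$. We therefore keep (2) exactly.

We assume that $U$ is symmetric and bounded below, that $\int|W|>0$, and that there is room to insert a particle:

**(H)** There are a number $b\ge0$ and a measurable function $U'$ of $N-1$ points such that, for every $X'$,

- $U(X',u)\ge U'(X')$ for all $u\in\Lambda$;
- $U(X',u)\le U'(X')+b$ for $u$ in a set $\Omega(X')\subset\Lambda$ of volume at least $\frac34L^d$.

For example, let $U=\sum_i w(x_i)+\sum_{i<j}v(x_i-x_j)$ with $|w|\le w_0$. Suppose that $\sum_j v(u-x_j)\ge-v_0$ whenever $X'$ has finite energy. Let $r_1$ be the radius of a ball of volume $1/(8\rho)$, and let $v_1=\int_{|x|>r_1}\max(v,0)\,dx$ be finite. The balls of radius $r_1$ around the points of $X'$ cover at most $1/8$ of $\Lambda$. By Markov's inequality, $\sum_jv(u-x_j)>8\rho v_1$ on at most another $1/8$. Hence (H) holds with

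$$U'=U_{N-1}-w_0-v_0,\qquad b=2w_0+v_0+8\rho v_1,$$

where $U_{N-1}$ is the energy of $X'$. This covers, at any density, all repulsive potentials that are integrable away from the origin. It also covers hard cores of diameter at most $r_1$ with a short-range attraction.

As in [4], we count operations on real numbers. Elementary functions, comparisons, integer parts and random numbers count as one operation each. Let $\omega\in(2,3]$ be such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ operations. Every $\omega>9/4$ is admissible [8].

**Theorem.** *Let $M$ be even and assume (H). There is an algorithm that performs a sweep leaving $\mu$ invariant, takes every decision exactly as in (2), and returns every change of $\mathrm{sign}\,W$. Suppose the initial distribution is at most $e^\chi\mu$, so that $\chi=0$ in equilibrium. Then the algorithm evaluates $NM$ differences $\delta U$ and uses on average*

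$$O\big(M N^{\gamma}\mathcal L^{c}\big),\qquad \gamma=\max\{1,\;\omega(1-1/d)\},\qquad \mathcal L=\ln(NL)+\rho^{2/d}+b+\chi \tag{3}$$

*further operations. For a pair potential of range $r_0$, each $\delta U$ costs $O((1+r_0)^d\mathcal L^c)$ operations on average. The exponent $c$ and the implied constants depend only on $d$, $\Delta_0$ and $\omega$.*

For the potentials above, in equilibrium at fixed physical density and temperature, $\mathcal L=O(\ln NM)$. The rest of this section proves the theorem. We write $\|\cdot\|$ for the spectral norm of a matrix and $\sigma(A)$ for its smallest singular value.

### Reinserting a particle

We first show that a determinant with one particle missing is controlled by the determinants with the particle put back. The counting of eigenvalues is in the spirit of Landau [14]. Set

$$\theta=\tfrac12(2/\pi)^{2d},\qquad q=\lceil(2N/\theta)^{1/d}\rceil,\qquad \kappa=e^{-d\pi^2q^2/2L^2},\qquad K_0=\frac{4(qL)^d}{\theta^2\kappa}.$$

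**Lemma 1.** *Let $X'$ and $Y'$ have $N-1$ points each, and let $\Omega\subset\Lambda$ have volume at least $L^d/2$. Then*

$$|\det A(X',Y')|\le \frac{K_0}{L^{2d}}\int_\Omega\!\int_\Omega\big|\det A\big((X',u),(Y',u')\big)\big|\,du\,du'. \tag{4}$$

*Proof.* We may assume that $A'=A(X',Y')$ is invertible. The determinant on the right then equals $S(u,u')\det A'$, where

$$S(u,u')=g(u-u')-\sum_{i,j}g(u-y_j)\,(A'^{-1})_{ji}\,g(x_i-u').$$

Tile the frequency cube $[-\pi q/L,\pi q/L]^d$ by $q^d$ cubes of side $2\pi/L$, with centres $\xi$. The functions

$$f_\xi(x)=L^{-d/2}e^{i\xi\cdot x}\prod_{j=1}^d\frac{\sin(\pi x^{(j)}/L)}{\pi x^{(j)}/L}$$

are orthonormal in $L^2(\mathbb R^d)$, and their Fourier transforms are supported in the respective tiles. They satisfy $|f_\xi|^2\le L^{-d}$ everywhere and $|f_\xi|^2\ge2\theta L^{-d}$ on $\Lambda$.

Compress multiplication by the indicator $1_\Omega$ to their span. The result has $q^d$ eigenvalues in $[0,1]$ and trace at least $\theta q^d$. Hence at least $\theta q^d/2\ge N$ eigenvalues are $\ge\theta/2$. In the span of the corresponding eigenvectors choose a unit vector $f$ such that $\psi=1_\Omega f$ satisfies the $N-1$ linear conditions

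$$\int g(x_i-u')\psi(u')\,du'=0 .$$

Then $\langle f,\psi\rangle\ge\theta/2$, and $|\psi|^2\le q^dL^{-d}$ by the Cauchy–Schwarz inequality.

The linear conditions remove the sum in $S$. Convolution with $g$ is the positive Fourier multiplier $(2\pi)^{d/2}e^{-|\xi|^2/2}$, which is at least $\kappa$ on the frequency cube. Since $f$ is a unit vector with frequencies in that cube,

$$\frac{q^d}{L^{d}}\int_\Omega\!\int_\Omega|S|\;\ge\;\langle\psi,S\psi\rangle=\langle\psi,g*\psi\rangle\;\ge\;\kappa\,|\langle f,\psi\rangle|^2\;\ge\;\frac{\kappa\theta^2}{4}.$$

This is (4). ∎

### The inverse propagator matrix

Let $X'$ be $X$ without $x_k$, and put $\phi_k(X)=U(X)-U'(X')\ge0$. Set $K=e^bK_0$, so that $\ln K=O(\mathcal L)$.

**Lemma 2.** *Let $M$ be even, let $X$ and $Y$ be neighbouring slices, and let $A=A(X,Y)$. For all $k$ and $l$,*

$$\mathbb E\Big[e^{\phi_k(X)/2}\,|(A^{-1})_{lk}|\Big]\le K. \tag{5}$$

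*Proof.* The kernel

$$T(X,Y)=e^{-U(X)/2}\,|\det A(X,Y)|\,e^{-U(Y)/2}$$

is nonnegative, bounded and symmetric. It defines a self-adjoint Hilbert–Schmidt operator on $L^2(\Lambda^N)$, and $\int|W|=\mathrm{Tr}\,T^M$.

Let $Y'$ be $Y$ without $y_l$. By Cramer's rule, the left side of (5) is at most $\mathrm{Tr}(T^{M-1}B)/\mathrm{Tr}\,T^M$, where

$$B(X,Y)=e^{-U'(X')/2}\,|\det A(X',Y')|\,e^{-U'(Y')/2}.$$

Apply Lemma 1 with $\Omega=\Omega(X')\cap\Omega(Y')$, and use the upper bound in (H). This gives the pointwise inequality

$$B(X,Y)\le \frac{K}{L^{2d}}\int_\Lambda\!\int_\Lambda T\big((X',u),(Y',u')\big)\,du\,du'=K\,(P_kTP_l)(X,Y).$$

Here $P_k$ averages over the $k$-th point and is an orthogonal projection.

We now use Hölder's inequality for the Schatten norms $\|T\|_M=(\mathrm{Tr}\,|T|^M)^{1/M}$ [15], as in reflection positivity arguments [16]. Since all kernels are nonnegative,

$$\mathrm{Tr}(T^{M-1}B)\le K\,\mathrm{Tr}(T^{M-1}P_kTP_l)\le K\,\|T\|_M^{M}=K\,\mathrm{Tr}\,T^M .$$

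The last equality holds because $M$ is even. ∎

Since $1=\sum_lA_{kl}(A^{-1})_{lk}\le\sum_l|(A^{-1})_{lk}|$, summing (5) over $k$ and $l$ yields both

$$\mathbb E\,\|A^{-1}\|\le N^2K\qquad\text{and}\qquad \mathbb E\max_k e^{\phi_k/2}\le N^2K. \tag{6}$$

A well-conditioned matrix also prevents the beads from crowding. This follows from the low rank of the Gaussian on a small cube, familiar from the fast Gauss transform [17].

**Lemma 3.** *If $N\le2^p$ and $\sigma(A(X,Y))\ge2^{-p}$ for an integer $p$, then no unit cube contains more than $(2p+d+1)^d$ points of $X$, or of $Y$.*

*Proof.* Put $n=2p+d+1$. Let $x$ lie in a unit cube with centre $x_0$. For complex $z$ with $|z|=2$ and any $y$,

$$|g(x_0+z(x-x_0)-y)|\le e^{2|x-x_0|^2}\le e^{d/2}.$$

By Cauchy's estimate, $g(x-y)$ differs on the cube from a polynomial in $x$ of degree less than $n$ by at most $e^{d/2}2^{1-n}$.

Suppose the cube contains more than $n^d$ points $x_k$. Then some unit vector $h$ supported on these points annihilates all such polynomials. It follows that $|A^Th|\le Ne^{d/2}2^{1-n}<2^{-p}$, a contradiction. Transposition gives the claim for $Y$. ∎

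### The order of the moves

Fix a slice $\alpha$ and draw all its displacements $\Delta_k$ in advance. Call $x_k+\Delta_k/2$ the *anchor* of bead $k$. A bead of the slices $\alpha\pm1$ is its own anchor.

Regard an accepted move as the involution $(x_k,\Delta_k)\mapsto(x_k+\Delta_k,-\Delta_k)$. The Metropolis step for this involution preserves the joint distribution of the configuration and the displacements. It also leaves all anchors unchanged, so it preserves the conditional distribution given the anchors. We may therefore visit the beads in any order determined by the anchors and by independent random numbers. In equilibrium, *the configuration after every single step is distributed according to $\mu$.*

Divide space into unit cubes, called cells, and measure distances between cells in the maximum norm of their integer labels. From now on a bead is assigned to the cell of its anchor.

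All anchors fit into a fixed cube of side $2^{J-1}$, where $J=O(\mathcal L)$. Following [18], shift the lowest corner of this cube downwards by a uniformly random vector in $\{0,\dots,2^{J-1}-1\}^d$. Take the result as the lowest corner of a root box of side $2^J$. Halve this box repeatedly, cycling through the axes, until single cells are reached. The beads are visited in the depth-first order of this tree, and by label within a cell.

For $\ell=1,2,4,\dots,2^{J-1}$, consider the lattice of cubes of side $\ell$ aligned with the root. For a bead $z$, let $t_\ell(z)\in[1,\ell]$ be its distance to the nearest cell outside its own cube. Over the random shift, $\mathrm{Prob}(t_\ell\le t)\le2dt/\ell$. Thus the mean of $\ell/t_\ell$ is

$$\ell\sum_{t\ge1}\frac{\mathrm{Prob}(t_\ell\le t)}{t(t+1)}\le2d\ln(\ell+1)+1\le3dJ .$$

Redraw the shift until $\sum_{z,\ell}\ell/t_\ell(z)\le18dNJ^2$, the sum running over the beads of the three slices. This takes at most two draws on average. Afterwards, for every $R$ and $\ell$,

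$$\#\{z:\;t_\ell(z)\le R\}\le18dNJ^2R/\ell . \tag{7}$$

### Exact decisions from sparse matrices

Draw also the $N$ numbers $\zeta$. The exact evolution of the slice under (2) is now determined. We reproduce it by approximations that are refined only when a decision is in doubt, as in the series method of random variate generation [19].

Take an integer $p$ with $2^p\ge6N$, and set

$$\eta=2^{-p},\qquad\epsilon=\eta^5,\qquad R=\Big\lceil\Delta_0/2+\sqrt{2\ln(N/\epsilon)}\Big\rceil=O(\sqrt p).$$

Let $A$ be either of $A^\pm$, and let $a$ be the proposed row. Obtain $\tilde A$ and $\tilde a$ by setting to zero all entries between beads whose cells are more than $R$ apart. Each such entry is at most $\epsilon/N$, so $\|A-\tilde A\|\le\epsilon$ and $|a-\tilde a|\le\epsilon$.

For $t\in\{\eta,\epsilon\}$ define a matrix indexed by the $2N$ beads of the two slices:

$$G_t=\begin{pmatrix}t\,\mathbb 1&\tilde A\\-\tilde A^T&t\,\mathbb 1\end{pmatrix},\qquad\det G_t=\prod_i(\tilde\sigma_i^2+t^2). \tag{8}$$

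The $\tilde\sigma_i$ are the singular values of $\tilde A$. The lower left block of $G_\epsilon^{-1}$ is $C=\tilde A^T(\tilde A\tilde A^T+\epsilon^2)^{-1}$, and we put $\tilde Q=\tilde a\cdot Ce_k$. Before each decision we make two tests:

$$\det G_\eta\le\tfrac32\det G_\epsilon\quad\text{for both }A^+\text{ and }A^-, \tag{9}$$

$$\big|\,|\tilde Q^+\tilde Q^-|-\zeta e^{\delta U}\big|>\eta . \tag{10}$$

**Lemma 4.** *If (9) holds, then $\sigma(A^\pm)\ge\eta$ and $|\tilde Q^+\tilde Q^--Q^+Q^-|\le\eta$. Conversely, (9) holds if $\sigma(A^\pm)\ge3\sqrt N\eta$.*

*Proof.* Every factor of $\det G_\eta/\det G_\epsilon$ is at least 1. So (9) implies $\tilde\sigma_i^2\ge2\eta^2-3\epsilon^2\ge(\eta+\epsilon)^2$, and hence $\sigma(A)\ge\eta$. Consequently $\|C\|\le1/\eta$, and

$$\|C-A^{-1}\|\le\|C-\tilde A^{-1}\|+\|\tilde A^{-1}-A^{-1}\|\le\frac{\epsilon^2}{\eta^3}+\frac{\epsilon}{\eta^2}\le\frac{2\epsilon}{\eta^2}.$$

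Since $|a|,|\tilde a|\le\sqrt N$, we have $|Q|,|\tilde Q|\le\sqrt N/\eta$ and $|Q-\tilde Q|\le3\sqrt N\epsilon/\eta^2$. The error of the product is thus at most $6N\epsilon/\eta^3\le\eta$.

For the converse, $\tilde\sigma_i\ge2\sqrt N\eta$ gives $\det G_\eta/\det G_\epsilon\le(1+1/(4N))^N<3/2$. ∎

If both tests succeed, using $\tilde Q^\pm$ in (2) gives the exact decision. If the move is accepted, then $|\tilde Q^+\tilde Q^-|>\eta$, so the sign is also correct.

If a test fails, we double $p$ and restart the slice *with the same order and the same random numbers*. Every trial follows the exact evolution until it stops, so each $\delta U$ need only be evaluated once. We begin with $p=\lceil\log_26N\rceil$ and call the successful value $p_*$.

Consider one step of the exact evolution in equilibrium. By Lemma 4, (6) and Markov's inequality, test (9) fails with probability at most $6N^{5/2}K\eta$.

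If (9) holds and (10) fails, then $\zeta e^{\delta U}$ lies within $2\eta$ of $|Q^+Q^-|$. The number $\zeta$ is independent of the current configuration and of the proposal, and $-\delta U\le\phi_k$ by (H). The conditional probability of this event is therefore at most

$$\min\{1,\,4\eta e^{\phi_k}\}\le2\eta^{1/2}e^{\phi_k/2},$$

whose mean is at most $2\eta^{1/2}N^2K$ by (6).

Now sum over the $N$ steps. An initial distribution bounded by $e^\chi\mu$ keeps this bound from slice to slice and multiplies all probabilities by at most $e^\chi$. For every $p$ in the doubling sequence we obtain

$$\mathrm{Prob}(p_*>p)\le8\,e^{\chi}N^{7/2}K\,2^{-p/2}. \tag{11}$$

Hence the algorithm terminates with probability one, and the mean of $p_*^{\,j}$ is $O(\mathcal L^j)$ for every fixed $j$.

The successful trial passes (9) on the initial configuration. Anchors lie within $\Delta_0/2$ of their beads, so Lemmas 3 and 4 show that each cell holds at most

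$$\nu=O(p_*^d) \tag{12}$$

beads. As the anchors never change, this bound applies throughout all trials.

### Dissection of the determinant

It remains to supply, at every step, $\det G$ and the entries of $G^{-1}$ near the moving bead. Here $G$ is any of the four matrices (8), which are processed side by side.

The symmetric part of $G$ is positive definite, and principal submatrices and Schur complements inherit this property. All eliminations below therefore exist without pivoting. For an $n\times n$ block, recursive block elimination yields the inverse and the determinant in $O(n^\omega)$ operations [20].

For a box $D$ of the tree, divide the beads into three classes:

- $\mathrm{In}(D)$, the beads farther than $R$ from every cell outside $D$;
- $\mathrm{Out}(D)$, the beads farther than $R$ from every cell of $D$;
- the *rim* of $D$, consisting of all other beads.

For $I=\mathrm{In}(D)$ or $I=\mathrm{Out}(D)$, the *record* of $I$ consists of

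$$\det G_{II}\qquad\text{and}\qquad\Phi_I=G_{I^cI}\,G_{II}^{-1}\,G_{II^c}.$$

The empty set has the record $(1,0)$. Since $G$ has range $R$, the matrix $\Phi_I$ vanishes outside the rim, and only that block is stored. The record of $\mathrm{In}(D)$ depends only on beads in $D$. The record of $\mathrm{Out}(D)$ depends only on beads outside $D$.

Records can be merged. Let $I_1,I_2\subset I$ be disjoint, with no entry of $G$ between them. Put $E=I\setminus(I_1\cup I_2)$, let $F$ be the rim belonging to $I$, and let $S$ be the restriction of $G-\Phi_{I_1}-\Phi_{I_2}$ to $E\cup F$. Eliminating first $I_1\cup I_2$ and then $E$ gives

$$\det G_{II}=\det G_{I_1I_1}\det G_{I_2I_2}\det S_{EE},\qquad(\Phi_I)_{FF}=(\Phi_{I_1}+\Phi_{I_2})_{FF}+S_{FE}S_{EE}^{-1}S_{EF}. \tag{13}$$

If $D$ has halves $D_1$ and $D_2$, this rule applies to the three merges

$$\mathrm{In}(D_1),\mathrm{In}(D_2)\to\mathrm{In}(D),\qquad \mathrm{Out}(D),\mathrm{In}(D_2)\to\mathrm{Out}(D_1),\qquad \mathrm{Out}(D),\mathrm{In}(D_1)\to\mathrm{Out}(D_2).$$

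In each case $E\cup F$ lies in the union of the rims of $D$, $D_1$ and $D_2$. If these rims contain $n_D$ beads, a merge costs $O(1+n_D^\omega)$ operations.

A trial first computes all records $\mathrm{In}(D)$ from the leaves upwards. It then visits the root, for which Out is empty. Boxes without beads are skipped. A visit to $D$, with the record of $\mathrm{Out}(D)$ in hand, has three steps:

1. Form the record of $\mathrm{Out}(D_1)$ and visit $D_1$.
2. Form the record of $\mathrm{Out}(D_2)$ from the renewed record of $\mathrm{In}(D_1)$, and visit $D_2$.
3. Renew the record of $\mathrm{In}(D)$.

By the dependence properties above, every record is up to date when it is used.

If $D$ is a single cell, $\mathrm{In}(D)$ is empty and the rim $F$ has at most $\nu(2R+1)^d$ beads. With $I=\mathrm{Out}(D)$ and $S=(G-\Phi_I)_{FF}$,

$$\det G=\det G_{II}\,\det S,\qquad(G^{-1})_{FF}=S^{-1}.$$

The moving bead and the support of $\tilde a$ lie in $F$. Recomputing $S$ for each move thus provides everything needed in (9) and (10), at a cost polynomial in $\nu R$.

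### The total effort

Write $\lesssim$ for an inequality up to a constant times a fixed power of $p_*\mathcal L$. Consider one level of the tree, with boxes of longest side $2\ell$.

A rim meets $O(R^d\ell^{d-1})$ cells, so (12) gives $n_D\lesssim\ell^{d-1}$. The boxes $D$, $D_1$ and $D_2$ are unions of lattice cubes of side $\ell$, so every bead counted in $n_D$ has $t_\ell\le R$. It is counted for at most $(2R+1)^d$ boxes of the level. By (7), $\sum_Dn_D\lesssim N/\ell$. Therefore

$$\sum_Dn_D^\omega\;\lesssim\;\frac N\ell\,\min\Big\{\ell^{d-1},\frac N\ell\Big\}^{\omega-1}\;\le\;N^\gamma. \tag{14}$$

For $\ell\le N^{1/d}$ the middle expression equals $N\ell^{(d-1)(\omega-1)-1}$, which is largest at $\ell=1$ or at $\ell=N^{1/d}$. For $\ell\ge N^{1/d}$ it equals $(N/\ell)^\omega\le N^{\omega(1-1/d)}$. This proves the last inequality.

There are $dJ$ levels, $O(NJ)$ nonempty boxes, and at most four merges per box. The beads within distance $R$ of a box are found by filtering the list of its parent, at a total cost $\lesssim N$. The work in the leaves is also $\lesssim N$.

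All trials for one slice together thus cost $\lesssim N^\gamma$. Averaging with (11) and summing over the $M$ slices gives (3). For a pair potential of range $r_0$, each $\delta U$ involves $O((1+r_0)^d)$ cells with at most $\nu$ beads each. This completes the proof of the theorem. ∎

## III. Conclusion

For a Fermi gas with short-range repulsion, an exact sweep can be performed in far fewer than the $N^2$ operations conjectured in [4]. In three dimensions ordinary matrix products already reach $N^2$ up to logarithms, and fast products reach $N^{3/2+o(1)}$. In one dimension the effort is optimal up to logarithms. No energy gap or small coupling is assumed. The absence of bias matters, because any systematic error would be divided by the average sign.

The result has limits. It bounds the mean cost of a sweep of single-bead moves, in equilibrium or from a warm start. It says nothing about equilibration from an arbitrary start, about autocorrelation times, or about the size of the average sign. Rounding errors are not analysed. The logarithmic factors are large, and we make no claim about the particle number at which the method pays off in practice.

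The decisions remain exact for any potential, since only the estimate of the effort uses (H). For the unscreened Coulomb gas in three dimensions, however, our verification of (H) gives only $b=O(N^{2/3}/M)$. Extending (5) to that case at fixed $M$ is the natural next problem.
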